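# On the irreducibility of the locus of bundles destabilized by Frobenius

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

Let $X$ be a smooth connected projective curve of genus $g\ge2$, defined over an algebraically closed field $k$ of characteristic $p>0$. In the moduli space $\mathcal M$ of semi-stable bundles of rank 2 and degree $d$, the bundles whose Frobenius pull-back is not semi-stable form a closed subset $\mathcal S$. It is stratified by the Harder–Narasimhan polygon of the pull-back.

For $p=2$, Joshi, Ramanan, Xia and Yu [JRXY] proved that on every curve $\mathcal S$ and all its strata are irreducible, and found their dimensions. For odd $p$, the published results in rank 2 concern mainly dimensions and numbers. Mochizuki's theory gives the dimensions of the strata for large $p$ ([Mo], see [O1]). Joshi and Pauly [JP1, JP2] describe $\mathcal S$ by Quot schemes and study the components containing a dormant oper. Wakabayashi [Wa] counts the points of the deepest stratum.

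The main result of this paper extends the irreducibility theorem to odd characteristic, still with no generality assumption on the curve. **On every curve, $\mathcal S$ is irreducible if $p<2g$. When $d$ is odd, $p<4g-1$ suffices.** For any $p\ge5$, the number of irreducible components of $\mathcal S$ is at most $(p^2-1)/24$ when $d$ is odd and at most $p(p^2-1)/24$ when $d$ is even, whatever the genus. See (4.5).

Both bounds on $p$ are sharp in genus 2. In particular, irreducibility can fail in odd degree: we show that $\mathcal S$ has two components for the curve $Y^2=t^6-1$ in characteristic 7.

We also treat the deeper strata. On every curve, a stratum whose dimension with fixed determinant is at least $\frac{p-2}{p-1}g+p$ is irreducible. For large $g$ this covers more than half of the strata. We do not decide the irreducibility of the smaller strata, nor whether $\mathcal S$ can be reducible when $g\ge3$.

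The proof is numerical. The Wronskian and the Mumford relations force the intersection numbers of each component to be proportional to those of the whole locus. In the stated range, integrality then leaves room for only one component.

Several ideas are borrowed. The Quot schemes come from [JRXY, JP1], and the "affine and proper" argument in (3.1) follows [JP1]. The linear forms in (3.4) and (3.6) are modelled on the wall-crossing terms of Thaddeus [Th] and on the Vafa–Intriligator formula [MO]. The end of (4.1) is the Mason–Stothers argument. The bundles in §5 come from the description of moduli by pencils of quadrics [DR].

## §2. Generalities

**(2.1) Notations.** From now on $p=2r+1$ is odd. We use the relative Frobenius $F:X\to X'$, so the bundles in $\mathcal M$ live on $X'$. Fix a line bundle $\xi$ of degree $d$ on $X'$.

The letters $b$ and $\delta$ denote integers congruent to $d$ modulo 2, and
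$$e=2g-2-b.$$
For $e>0$, let $\mathcal S_b\subset\mathcal M$ consist of the $V$ such that $F^*V$ has a line sub-bundle of degree at least $(pd+e)/2$. Let $\mathcal S_b(\xi)$ be its part with determinant $\xi$. Thus $\mathcal S=\mathcal S_b$, with $e=1$ for odd $d$ and $e=2$ for even $d$.

**(2.2) The Wronskian.** Let $L$ be a line bundle on $X$ and $V\subset F_*L$ a subsheaf of rank 2. The rule $f_1\wedge f_2\mapsto f_1df_2-f_2df_1$ defines a map $F^*\det V\to L^2\otimes\Omega_X$. It is non-zero because $f_2/f_1$ is not a $p$-th power. We call its divisor $D$ the Wronskian divisor.

If $F^*V\to L$ vanishes at a point $P$, then $D\ge2P$. If $V$ is not saturated at $F(P)$, then $D\ge pP$.

**(2.3) Integrals on Jacobians.** We use étale cohomology with coefficients in $\overline{\mathbb Q}_\ell\simeq\mathbb C$. The degree of a class means half its cohomological degree.

Let $J$ be the Jacobian of $X$, $\omega\in H^2(X)$ the class of a point, and $\gamma\in H^1(X)\otimes H^1(J)$ the Poincaré class. Then $\gamma^2=-2\theta\omega$. A symplectic basis gives $\theta=\sigma_1+\dots+\sigma_g$, where each $\sigma_a$ is the product of one pair of basis vectors.

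The universal divisor on $X\times X^{(b)}$ has class $x+\gamma+b\omega$. For $\kappa\in H^{2i}(J)$ and $i\le b$, Poincaré's formula gives
$$\int_{X^{(b)}}x^{b-i}\kappa=\int_J\kappa\,\frac{\theta^{g-i}}{(g-i)!}.\tag{1}$$
For integral linear forms $l_\nu:J^n\to J$ we have
$$\int_{J^n}\exp\Big(\sum A_\nu\, l_\nu^*\theta\Big)=\det\Big(\sum A_\nu l_\nu^2\Big)^g,\tag{2}$$
with one factor coming from each $\sigma_a$.

Finally, suppose a class has Chern character $e^z(\vartheta-n)$, where $z,\vartheta$ have degree 1 and $n\in\mathbb Q$. Then its Chern classes satisfy
$$\sum c_iu^{-n-i}=(u+z)^{-n}\exp\frac{\vartheta}{u+z}.\tag{3}$$

**(2.4) Some polynomials.** Put $x=z_1+z_2$, $y=z_1z_2$, $v=z_2-z_1$, and
$$h=\frac{z_1^p-z_2^p}{z_1-z_2},\qquad \psi=z_1^p+z_2^p .$$
For $x=1$ these are coprime polynomials of degree $r$ in $y$, with constant term 1, and $v^2=1-4y$. Differentiation gives
$$q:=\frac{p\psi-h}{v^2}=(p-1)h-2y\frac{dh}{dy}.$$
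The polynomial $q$ has degree $r-1$ and is prime to $h$, and $q(0)=p-1$.

Let $\eta$ run through the non-trivial $p$-th roots of unity in $\mathbb C$, one from each pair $\{\eta,\eta^{-1}\}$. Put $\beta_\eta=\eta+\eta^{-1}$ and $T_\eta=\beta_\eta^2-4$. The roots of $h$ are the $r$ distinct numbers $y_\eta=\beta_\eta^{-2}$.

## §3. A general construction

**(3.1) The Quot schemes.** For any $b$, let $Q_b$ be the scheme of pairs $(L,V)$, where $\deg L=(pd-e)/2$ and $V\subset F_*L$ has rank 2 and determinant $\xi$. It is closed in a relative Quot scheme over the Picard variety, hence projective. The Wronskian defines a morphism $W:Q_b\to X^{(b)}$. In particular, $Q_b$ is empty for $b<0$.

**Proposition.** *If non-empty, $Q_b$ is a local complete intersection of pure dimension $b$. Each component has positive degree over $X^{(b)}$. For $b\ge1$ this degree is divisible by $4^g$.*

*Proof.* On a fibre $W^{-1}(D)$ the bundle $L$ takes finitely many values, since $L^2\otimes\Omega_X\simeq F^*\xi(D)$. Let $C$ be a reduced irreducible component of the fibre. Choose an affine open set $U\subset X\smallsetminus D$ with an étale coordinate and a trivialization of $L$.

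A local basis of the universal subsheaf gives two functions on $U\times C$ with invertible Wronskian. They are killed by a unique operator $\partial^2+a_1\partial+a_0$. This operator does not depend on the basis, because $\partial$ kills the transition matrices. So the $a_i$ are regular on $U\times C$, and are constant along the complete variety $C$. The generic fibre of $V$ is the kernel of the operator. Hence the saturation $\tilde V$ of $V$ is constant on $C$.

Consider the locus where $\tilde V/V$ has length $l$. There $D\ge F^*A$, where $A$ is the divisor of $\tilde V/V$, so $D$ depends on at most $b-(p-1)l$ parameters. Given $D$, there are finitely many pairs $(\tilde V,A)$. The sheaf $V$ arises from $\tilde V$ by $l$ elementary transformations at prescribed points, which adds at most $l$ parameters. So this locus has dimension at most $b-(p-2)l$, and $W$ is quasi-finite on it when $l=0$.

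On the other hand, deformation theory presents $Q_b$ formally by $g+\operatorname{ext}^1(V,F_*L/V)$ equations in $g+\hom(V,F_*L/V)$ variables, and $\chi(V,F_*L/V)=b$. This proves the first two assertions.

Finally, $W$ factors through the variety of pairs $(L,D)$. This is the étale cover of $X^{(b)}$ induced by multiplication by 2 on $J$. It has degree $4^g$ and is connected for $b\ge1$. ∎

**(3.2) The strata.** Let $e>0$. If $(L,V)\in Q_b$, every line subsheaf $N\subset V$ satisfies $p\deg N\le\deg L<pd/2$. So $V$ is stable and lies in $\mathcal S_b(\xi)$.

Conversely, each $V\in\mathcal S_b(\xi)$ has a non-zero map to some $F_*L$ with $\deg L=(pd-e)/2$. By the same inequality and semi-stability, its image cannot have rank 1. So $Q_b\to\mathcal S_b(\xi)$ is surjective.

If $F^*V\to L$ is onto, it is the Harder–Narasimhan quotient, and $V$ determines the pair. The other pairs lie in the image of $X\times Q_{b-2}$ under $(P,L,V)\mapsto(L(P),V)$, which has dimension less than $b$. Hence $\mathcal S_b(\xi)$ has pure dimension $b$.

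Tensor product gives a finite surjection $\operatorname{Pic}^0(X')\times\mathcal S_b(\xi)\to\mathcal S_b$, so $\mathcal S_b$ has pure dimension $g+b$. The group $G=\operatorname{Pic}(X')[2]$ acts freely on $Q_b$ by twisting $V$ and $L$. The number of components of $\mathcal S_b$ is at most the number of $G$-orbits of components of $Q_b$.

**(3.3) Admissible forms.** Let $\mathcal H$ be the free graded-commutative algebra on the Künneth components of positive degree of two classes $c_1,c_2$. We regard these as the Chern classes of a family of rank-2 bundles of degree $-e$ on $X$. Write $x,y\in\mathcal H$ for their components along $H^0(X)$. The components of $c_1$ generate the subalgebra $H^*(J)[x]$.

A family $E'$ of degree $-e-2$ over a base $S$ gives a family $E'(\Delta)$ of degree $-e$ over $X\times S$, where $\Delta$ is the diagonal. Expressing the classes of the second family in terms of those of the first defines a homomorphism $\alpha\mapsto\alpha^+$ from $\mathcal H$ to $H^*(X)\otimes\mathcal H$.

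Let $\Phi$ be a linear form on $\mathcal H$ vanishing outside degree $b$. For $b<0$ it is zero, and we call it admissible. For $b\ge0$ we call it *admissible of level $b$* if:

* **(A1)** on $H^*(J)[x]$ it is a multiple of the integral (1);
* **(A2)** there is an admissible form $\Phi'$ of level $b-2$ such that $(1\otimes\Phi)(c_2\alpha)=(1\otimes\Phi')(\alpha^+)$ in $H^*(X)$ for all $\alpha$.

**Lemma 1.** *An admissible form is determined by its values on the monomials $x^{b-2i}y^i$. So the admissible forms of level $b\ge0$ form a vector space of dimension at most $\lfloor b/2\rfloor+1$.*

*Proof.* The $H^0(X)$-component of (A2) gives $\Phi'(P)=\Phi(yP)$ for $P\in\mathbb C[x,y]$. If $\Phi$ kills these monomials, then $\Phi'=0$ by induction. By (A2), $\Phi$ kills the ideal generated by the components of $c_2$. By (A1) it is zero. ∎

On $X\times Q_b$, put $\mathcal E=F^*\mathcal V^*\otimes\mathcal L$, where $(\mathcal L,\mathcal V)$ is the universal pair. We evaluate $\mathcal H$ on this family. For a $b$-cycle $Z$ on $Q_b$, put $\Phi_Z(\alpha)=\int_Z\alpha$.

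**Lemma 2.** *The form $\Phi_Z$ is admissible, and it kills $h(x,y)\,\mathbb C[x,y]$.*

*Proof.* The Wronskian shows that $c_1(\mathcal E)$ is pulled back by $W$ from $x+\gamma-e\omega$. This gives (A1).

The tautological section of $\mathcal E$ has zero scheme $X\times Q_{b-2}$, embedded as in (3.2), and the family induced over this scheme is $\mathcal E'(\Delta)$. The localized class $c_2(\mathcal E)\cap[X\times Z]$ is a $(b-1)$-cycle on it. By (3.1) this cycle has top dimension. It therefore equals $X\times Z'$ for a $(b-2)$-cycle $Z'$ on $Q_{b-2}$. So (A2) holds with $\Phi'=\Phi_{Z'}$.

For any $P\in X$, the class $x$ is supported on $\{D\ge P\}$ and $y$ on $\{D\ge2P\}$. Outside $\{D\ge pP\}$, the bundle $\mathcal E_P^*$ is a sub-bundle of $(F_*\mathcal L)_{F(P)}\otimes\mathcal L_P^{-1}$, which is an iterated extension of $p$ trivial line bundles. The quotient has rank $p-2$, and its $(p-1)$-st Chern class is $h(x,y)$. Hence $h(x,y)$ is supported on $\{D\ge pP\}$.

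Now use a different point $P$ for each factor of a product $h\,x^ay^i$ of degree $b$. The supports have empty intersection, since a common point would have $\deg D\ge b+1$. ∎

**(3.4) Split forms.** For $j\in\mathbb Z$ put $d_1=j$ and $d_2=-e-j$. On $X\times J\times J$, with indeterminates $z_1,z_2$, put
$$\lambda_\nu=z_\nu+\gamma_\nu+d_\nu\omega,\qquad \varepsilon_\nu=z_\nu^{\,g-1-d_\nu}e^{\theta_\nu/z_\nu}\qquad(\nu=1,2).$$
Evaluate $\alpha\in\mathcal H$ at $c_1=\lambda_1+\lambda_2$ and $c_2=\lambda_1\lambda_2$. Define
$$\Phi_j(\alpha)=[z_1^{-1}z_2^{-1}]\ v^{2-2g}\int_{J\times J}\alpha\,\varepsilon_1\varepsilon_2,$$
where brackets denote a coefficient in the expansion in powers of $z_1/z_2$.

By homogeneity, only degree $b$ contributes. For $\alpha$ of degree $b$, the expression after the brackets has the form
$$A(j;z_1,z_2)\,z_1^{-j-1}z_2^{\,e+j-1}v^{2-2g},\tag{4}$$
where $A$ is a polynomial, homogeneous of degree $b$ in $z_1,z_2$.

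**Lemma.** *Each $\Phi_j$ is admissible.*

*Proof.* The addition map $J\times J\to J$ pushes $e^{\theta_1/z_1+\theta_2/z_2}$ forward to $(x/y)^ge^{\theta/x}$, as one checks for each $\sigma_a$ separately. Therefore
$$\Phi_j(x^{b-i}\kappa)=\Phi_j(x^b)\int_J\kappa\,\frac{\theta^{g-i}}{(g-i)!},$$
which is (A1).

For (A2), regard $\lambda_\nu$ as the equivariant Chern class of a normalized Poincaré bundle $\mathcal P_\nu$ of degree $d_\nu$ and weight $z_\nu$. By (3), $\varepsilon_\nu$ is the equivariant Euler class of $-R\Gamma(\mathcal P_\nu)$.

Make the change of variables $\mathcal P_\nu=\mathcal P'_\nu(\Delta)$ over an auxiliary copy of $X$. It consists of a translation in $J$, which preserves the integral, and the substitution $z_\nu=z'_\nu+\omega$. The latter preserves $v$. It also preserves the coefficient of $z_1^{-1}z_2^{-1}$, since it adds only derivatives.

The exact sequence $0\to\mathcal P_\nu'\to\mathcal P_\nu\to\mathcal P_\nu|_\Delta\to0$ gives $\lambda_\nu|_\Delta\cdot\varepsilon_\nu=\varepsilon'_\nu$. So $c_2\alpha\,\varepsilon_1\varepsilon_2$ becomes $\alpha^+\varepsilon'_1\varepsilon'_2$. This is (A2), with $\Phi'$ the form $\Phi_{j-1}$ of level $b-2$, which is admissible by induction. ∎

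**(3.5) Mumford classes.** Let $\mathcal N$ be the Poincaré bundle over $\operatorname{Pic}^{(d+\delta)/2}(X')$. Normalize $\mathcal N$ and $\mathcal L$ at a base point. Define classes on $Q_b$ by
$$\mu_\delta(u)=\sum_i u^{2g-2-\delta-i}\int_{\operatorname{Pic}}c_i\big(-R\Gamma(X',\mathcal V^*\otimes\mathcal N)\big),\qquad \mu_{\delta,n}=[u^{-1}]\,(x+2u)^n\mu_\delta(u).$$
For $n\ge0$, the class $\mu_{\delta,n}$ has degree $g-1-\delta+n$. Its intersection numbers with $x$, $y$ and algebraic cycles are integers.

Suppose $p\delta<e$. Then $\operatorname{Hom}(V,N)=\operatorname{Hom}(\xi\otimes N^{-1},V)$ vanishes for all $V$ and $N$, because $p(d-\delta)/2>\deg L$. So $-R\Gamma$ is a vector bundle of rank $2g-2-\delta$. This gives the Mumford relations
$$\mu_{\delta,n}=0\ \text{ on }Q_b\qquad(p\delta<e,\ n\ge0).\tag{5}$$

Put $a=(p\delta+e)/2$. Grothendieck–Riemann–Roch, pulled back to $X$, gives
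$$\operatorname{ch}R\Gamma=\frac1p\int_X\operatorname{ch}(\mathcal E)\,e^{\gamma_3+a\omega}\,\big(1+p(1-g)\omega\big).$$
Here $\gamma_3$ is pulled back from $J$ by $N\mapsto F^*N\otimes L^{-1}$, a map of degree $p^g$. So $\mu_{\delta,n}$ is $p^g$ times the integral over a third copy of $J$ of a universal polynomial. In this way it defines an element of $\mathcal H$.

Let $x^*$ denote the power of $x$, assumed non-negative, that brings a product to degree $b$. Put $\pi_m=(x-\sigma_1)\cdots(x-\sigma_m)$ and $g'=g-m$. We shall use the classes
$$\alpha=x^*y^i\,\pi_m\,\mu_{\delta,n}.\tag{6}$$

**Lemma.** *Put $z_1=z$, $z_2=1-z$, $w=1+2u$, and*
$$\rho=\Big(\frac{u+z_2}{u+z_1}\Big)^{1/p},\qquad \tau=\frac{\rho z_2}{z_1},\qquad R=\frac{w^n\,y^{i-1}z_2^{\,e}\,v^{2-2g'}(1+pw)^{g'}\rho^{a}}{(u+z_1)(u+z_2)^{1+\delta}},$$
*all expanded at $u=\infty$. Then the class (6) satisfies*
$$\Phi_j(\alpha)=p^{-g}\,[u^{-1}]\operatorname*{Res}_{z=0}R\,\tau^j\,dz.\tag{7}$$

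*Proof.* By (3), in the split model the Chern polynomial of $-R\Gamma$ is
$$\prod_{\nu=1,2}(u+z_\nu)^{g-1-(d_\nu+a)/p}\exp\frac{(s_\nu+s_3)^*\theta}{p(u+z_\nu)},$$
where $s_1,s_2,s_3$ are the projections of $J^3$. We apply (2) to
$$A_1s_1^2+A_2s_2^2+C_1(s_1+s_3)^2+C_2(s_2+s_3)^2,\qquad A_\nu=\frac1{z_\nu},\quad C_\nu=\frac1{p(u+z_\nu)}.$$
Its determinant is $A_1A_2C_1C_2\,\big(x+p(x+2u)\big)$.

Inserting $\sigma_a$ replaces the corresponding determinant by its derivative in the direction $(s_1+s_2)^2$. This derivative is
$$(A_1+A_2)(C_1+C_2)+4C_1C_2=A_1A_2C_1C_2\,\big(px(x+2u)+4y\big).$$
So each factor $x-\sigma_a$ replaces one factor $x+p(x+2u)$ by $x^2-4y=v^2$.

Finally, for a homogeneous function of degree $-2$, the coefficient of $z_1^{-1}z_2^{-1}$ is the residue at $z=0$ of its restriction to $x=1$. Collecting the factors gives (7). ∎

**(3.6) Roots of unity.** By (4), $\Phi_j(\alpha)$ is a polynomial in $j$ for large $j$. Hence $\Phi(t)=\sum_{j\ge0}t^j\Phi_j$ is a rational function of $t$, regular for $t\ne1$, and its values are admissible. For homogeneous $P(x,y)$ of degree $b$ we have $\Phi(t)(P)=P(1+t,t)(1-t)^{2-2g}$.

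Put $\Psi_\eta=\eta^e\,\Phi(\eta^2)$ and $\Psi=\sum_\eta\Psi_\eta$. Then
$$\Psi_\eta(x^{b-2i}y^i)=\beta_\eta^{\,b-2i}\,T_\eta^{\,1-g}.\tag{8}$$

**Proposition.** *With $s=(e-p\delta)/2$, the class (6) satisfies*
$$\Psi_\eta(\alpha)=(-1)^{g'+\delta}p^{1-g}\operatorname*{Res}_{y=y_\eta}\Big(-\frac\psi h\Big)^n\Big(\frac qh\Big)^{g'}h^\delta\,y^{i+s-1}\,dy.\tag{9}$$

*Proof.* Take $|t|$ small and $|u|$ large, and sum (7) as a geometric series on the circle $|z|=1/4$. The only pole of $R/(1-t\tau)$ inside is the solution $z=t/(1+t)+O(1/u)$ of $t\tau=1$. The residue there is $-R/\partial_z\log\tau$. Its coefficients in $1/u$ are rational functions of $t$, regular for $t\ne0,\pm1$, so we may put $t=\eta^2$.

Now $\tau^p=1$, which gives
$$u+z_1=-\frac{z_2^p}h,\quad u+z_2=-\frac{z_1^p}h,\quad w=-\frac\psi h,\quad 1+pw=-\frac{v^2q}h,\quad \rho=\frac{z_1}{\eta^2z_2}.$$
In particular, $1/u$ is a local parameter at $y=y_\eta$. Since $\tau$ is constant and $dy=v\,dz$,
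$$-\frac{du}{\partial_z\log\tau}=\frac{dz}{\partial_u\log\tau}=-\frac{p\,(u+z_1)(u+z_2)}{v^2}\,dy.$$
Also $z_2^e\rho^a(u+z_2)^{-\delta}=(-1)^\delta\eta^{-e}h^\delta y^s$. Substituting these expressions and using $[u^{-1}]f=-\operatorname{Res}_{u=\infty}f\,du$ gives (9). ∎

For $i=0$ and $(e-\delta)/2<g'$, the differential in (9) is regular at $y=\infty$. The sum of its residues at the $y_\eta$ is then minus its residue at $y=0$.

## §4. A detailed study of the components

Let $\delta_b$ be the largest $\delta$ with $p\delta<e$. We shall use the condition
$$b+\delta_b\ \ge\ g+p-3.\tag{$*$}$$
It holds for all large $b$. For $b\geq0$ we have $\delta_b\le g-1$, so $(*)$ implies $b\ge p-2$.

**(4.1) Proposition.** *If $(*)$ holds, then $\Phi_Z$ is a multiple of $\Psi$ for every $b$-cycle $Z$ on $Q_b$.*

*Proof.* By (8) and the two lemmas of (3.3), we can write $\Phi_Z=\sum c_\eta\Psi_\eta$.

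Take $\delta=\delta_b$, so that $s\ge1$. By $(*)$, the classes $x^*y^i\mu_{\delta,n}$ are defined for $i\le r-1$ and $n\le1$. By (5), $\Phi_Z$ kills them. The polynomials $y^ih$ and $y^i\psi$ with $i\le r-1$ span all polynomials of degree at most $2r-1$. Hence (9) gives
$$\sum_\eta c_\eta\operatorname*{Res}_{y=y_\eta}\frac{y^i\,B}{h^M}\,dy=0\qquad(0\le i\le2r-1),$$
where $B=q^gy^{s-1}$ and $M=g-\delta+1\ge2$.

Multiply the polar part of $B/h^M$ at $y_\eta$ by $c_\eta$, and write the sum over $\eta$ as $U/h^M$. The relations say that this sum vanishes to order at least $2r+1$ at infinity. So $\deg U\le rM-2r-1$.

Moreover, $U/B-c_\eta$ vanishes to order at least $M$ at $y_\eta$. Therefore the polynomial
$$yqB\,(U/B)'=yq\,U'-\big(gyq'+(s-1)q\big)U$$
is divisible by $h^{M-1}$. Its degree is at most $rM-r-2$, so it is zero. Thus $U/B$ is constant, and all the $c_\eta$ are equal. ∎

**(4.2) Proposition.** *For every $b\ge0$, we have $\Phi_{[Q_b]}=(-1)^{g+d+1}4^gp^{g-1}\Psi$. In particular, $Q_b$ is non-empty.*

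*Proof.* First take $e=p\delta$ with $\delta\ll0$. Then (4.1) applies, and it is enough to compute one non-zero intersection number.

Let $Y$ be the scheme of triples consisting of a point $(L,V)\in Q_b$, a line bundle $N_1$ of degree $(d-\delta)/2$, and a non-zero map $N_1\to V$ up to scalar. The adjoint map $F^*N_1\to L$ is an isomorphism, by degree. So such a triple amounts to $N_1$ together with a line in
$$H^0(X',\,B_1\otimes N_1^2\otimes\xi^{-1}),\qquad B_1=F_*\mathcal O_X/\mathcal O_{X'}.$$
This holds in families as well. Hence $Y$ is a projective bundle over the Picard variety, and $x$ pulls back to its hyperplane class. The underlying vector bundle has total Segre class $e^{4(p-1)\theta}$, by Grothendieck–Riemann–Roch.

The dimension of $Y$ is $g-1-(p-1)\delta$, which is the expected one, and $Q_b$ is Cohen–Macaulay. So Porteous' formula [Fu, Ch. 14] gives
$$\int_{[Q_b]}x^*\mu_{\delta,0}=\int_Yx^{\dim Y}=4^g(p-1)^g.$$
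On the other hand, (9) with $s=0$ gives $\Psi(x^*\mu_{\delta,0})=(-1)^{g+d+1}p^{1-g}(p-1)^g$. This proves the formula for arbitrarily large $b$.

For $P\in X$, the scheme $Q_{b-2}$ is the zero scheme in $Q_b$ of a regular section of $\mathcal E_P$. So $y\cap[Q_b]=[Q_{b-2}]$. By (8) and Lemma 1 of (3.3), the formula descends to all $b\ge0$.

In particular, the degree of $W$ is
$$4^gp^{g-1}\sum_{j=1}^r(-1)^{(j+1)b}\Big(2\cos\frac{\pi j}p\Big)^b\Big(2\sin\frac{\pi j}p\Big)^{2-2g}.$$
It is positive, because the terms decrease strictly in absolute value. ∎

For $b=0$ this agrees with the number of dormant indigenous bundles found in [Wa], multiplied by $4^g$.

**(4.3) Proposition.** *If $e=1$ or $e=2$, then $\Phi_Z$ is a multiple of $\Psi$ for every $b$-cycle $Z$ on $Q_b$, with no condition on $p$ or $g$.*

*Proof.* Here $\delta=\delta_b=e-2$, and the space of admissible forms has dimension at most $g-1$. Both $\Phi_Z$ and the non-zero form $\Phi_{[Q_b]}$ kill the $g-2$ classes
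$$\alpha_m=x^*\pi_m\,\mu_{\delta,0}\qquad(0\le m\le g-3).$$
It suffices to show that these classes impose independent conditions on admissible forms. For this we show that, for large $j$, $\Phi_j(\alpha_m)$ is a polynomial in $j$ of exact degree $2g'-3$.

By (4), the residue at $z=0$ in (7) is minus the residue at $v=0$. There $R$ has leading term $v^{2-2g'}(1+pw)^{g'}w^{-2-\delta}$, up to a non-zero constant, and
$$\log\tau=2v\Big(1+\frac1{pw}\Big)+O(v^3).$$
So the degree in $j$ is at most $2g'-3$. The coefficient of $j^{2g'-3}$ is a non-zero multiple of
$$[w^{-1}]\ (1+pw)^{3g'-3}\,w^{1-2g'-\delta}=p^{2g'-2+\delta}\binom{3g'-3}{2g'-2+\delta},$$
which is not zero. ∎

**(4.4) Integrality.** Assume that $e>0$, and that either $(*)$ holds or $e\le2$. For a non-zero effective $b$-cycle $Z$ on $Q_b$ we now have
$$\Phi_Z=c(Z)\,\Phi_{[Q_b]}.$$
Here $c(Z)$ is the ratio of the two degrees over $X^{(b)}$, a positive rational number. We bound its denominator.

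**Lemma 1.** *The denominator of $c(Z)$ is prime to $p$, except possibly when $e=2$ and $p>2g$. In that case it is not divisible by $p^2$.*

*Proof.* Take $\delta=\delta_b+2$, so that $0\le-s\le p-1$. If $e\le2$, then $\delta=e$. We use $m=0$, and also $m=g-2$ when $e\le2$. By (4.2), (9) and the remark following it,
$$\int_{[Q_b]}x^*\pi_m\mu_{\delta,n}=\pm4^g\,[y^{-s}]\Big(\frac\psi h\Big)^n\Big(\frac qh\Big)^{g'}h^\delta.$$
Modulo $p$ we have $\psi\equiv1$, $h\equiv(1-4y)^r$ and $q/h\equiv-(1-4y)^{-1}$. So this integer is congruent to a unit times
$$\binom{r(\delta-n)-g'}{-s}.\tag{10}$$

First take $m=0$, and let $n$ be the least non-negative residue of $2g-2+\delta$ modulo $p$. The upper entry of (10) is then $-1$ modulo $p$, so (10) is prime to $p$. The integral of the same class over $Z$ is an integer. This proves the assertion whenever the class is defined, that is, whenever $n\le b-g+1+\delta$.

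This inequality follows from $(*)$. For $e\le2$ it reads $n\le g-1$. That holds if $p\le g$, and also if $e=2$ and $g<p<2g$, since then $n=2g-p$.

In the remaining cases $e\le2$ and $p>g$. Take $m=g-2$ and $n=1$. Averaging $\pi_m$ over the permutations of the $\sigma_a$ does not change the integral. It yields a polynomial in $x$ and $\theta$ with $p$-integral coefficients, so the integral over $Z$ is $p$-integral.

For $e=1$, (10) equals $\pm(r+1)$, which is prime to $p$. For $e=2$ we use the identities $q=p\psi/v^2=-2yh'$ and $\psi^2=4y^p$, valid at $y=y_\eta$. They show that the residue in (9) is $8p/T_\eta$. By (11) below, the sum of these residues is $-p(p^2-1)/3$, which is divisible by $p$ exactly once. ∎

Put $H(T)=\prod_\eta(T-T_\eta)$. For $T=(t-1)^2/t$ we have $H=t^{-r}(t^p-1)/(t-1)$. Expansion and differentiation give
$$H=p\Big(1+\frac{p^2-1}{24}T+\cdots\Big),\qquad H'(T_\eta)=\frac p{T_\eta\beta_\eta}.$$
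Hence
$$\sum_\eta\frac{\beta_\eta}{T-T_\eta}=\frac{p-H}{TH},\qquad \sum_\eta\frac1{T_\eta}=\sum_\eta\frac{\beta_\eta}{T_\eta}=-\frac{p^2-1}{24}.\tag{11}$$

**Lemma 2.**

1. *If $b\ge p-2$, or if $b=p-3$ and $Z$ is $G$-invariant, then $c(Z)\in\mathbb Z[1/p]$.*
2. *If $e=1$ and $p<4g-1$, then $c(Z)\in\mathbb Z[1/p]$.*
3. *If $e\le2$ and $Z$ is $G$-invariant, then $c(Z)\,(p^2-1)/24\in\mathbb Z[1/p]$.*

*Proof.* The class $y^i\cap Z$ is an integral cycle of top dimension on $Q_{b-2i}$. Its degree over $X^{(b-2i)}$ is divisible by $4^g$ when $2i<b$, by (3.1). The same holds for $2i=b$ if $Z$ is invariant, because $G$ acts freely. For these $i$, (8) and (4.2) give
$$c(Z)\sum_\eta\beta_\eta^{\,b-2i}\,T_\eta^{\,1-g}\in\mathbb Z[1/p].\tag{12}$$

(1) The sum is a trace from the ring $\mathbb Z[1/p,\beta_\eta]$. In this ring $\beta_\eta$ and $T_\eta$ are units. The ring is generated over $\mathbb Z[1/p]$ by $\beta_\eta^2$, since $\beta_\eta^2-2$ is a conjugate of $\beta_\eta$. So the elements $\beta_\eta^{b-2i}T_\eta^{1-g}$ with $0\le i<r$ form a basis. As $\beta_\eta$ has trace $-1$, the assertion follows.

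(3) For $e=2$, an integral combination of the sums in (12) is $\sum T_\eta^{-1}$. For $e=1$, such combinations give all the sums $\sum\beta_\eta T_\eta^{-n}$ with $1\le n\le g-1$. Now apply (11).

(2) Suppose a prime $l\ne p$ divides the denominator of $c(Z)$. Then it divides the $g-1$ sums just mentioned. By (11), $H\equiv p$ modulo $(l,T^g)$, and in particular $p\equiv\pm1\pmod l$. Therefore, modulo $l$, the polynomial
$$t^r(t-1)(H-p)=t^p-1-p\,t^r(t-1)\equiv(t^r\mp1)(t^{r+1}\pm1)$$
vanishes to order at least $2g+1$ at $t=1$. One of the two factors is separable, so this order is at most $r+2$. Hence $p\ge4g-1$. ∎

**(4.5) Irreducibility.**

**Theorem.** *Let $X$ be any curve of genus $g\ge2$ in odd characteristic $p$. The locus $\mathcal S$ is non-empty, of pure dimension $3g-4$ for even $d$ and $3g-3$ for odd $d$.*

1. *It is irreducible if $p<2g$, and also if $d$ is odd and $p<4g-1$.*
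2. *For $p\ge5$, it has at most $(p^2-1)/24$ irreducible components if $d$ is odd, and at most $p(p^2-1)/24$ if $d$ is even.*

*Proof.* The first assertion follows from (3.2) and (4.2).

Write $[Q_b]=\sum m_iZ_i$, where $m_i\ge1$ and each $Z_i$ is the sum of one $G$-orbit of components. Then $\sum m_i\,c(Z_i)=1$. By (4.4), each $c(Z_i)$ is a positive multiple of $1/N$, where $N=1$ in case (1) and $N$ is the stated bound in case (2). So there are at most $N$ orbits, and (3.2) concludes the proof. ∎

With the case $p=2$ of [JRXY], assertion (1) holds for every prime.

**(4.6) Fixing the determinant.** The same argument applies to a single component, and to the deeper strata.

**Theorem.** *Let $X$ be any curve and $0\le b<2g-2$. Assume one of the following:*

* *$e=1$ and $p<4g-1$;*
* *$e=2$ and $p<2g-1$;*
* *condition $(*)$.*

*Then $Q_b$ is an integral scheme. The loci $\mathcal S_b(\xi)$ and $\mathcal S_b$ are irreducible, of dimensions $b$ and $g+b$.*

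*Condition $(*)$ holds if $b\ge g+p-2$, and also if $b\ge\frac{p-2}{p-1}\,g+p$.*

*Proof.* By (4.4), $c(Z)$ is a positive integer for every component $Z$ of $Q_b$. So $Q_b$ has a single component, of multiplicity one. Being Cohen–Macaulay, it is reduced. Now apply (3.2).

The first sufficient condition for $(*)$ follows from $\delta_b\ge-1$. The second implies $p(g+p-2-b)<e$, and hence $\delta_b\ge g+p-3-b$. ∎

## §5. Examples in genus two

For $g=2$, the first primes excluded by (4.5)(1) are $p=5$ in even degree and $p=7$ in odd degree. Irreducibility fails for both.

In even degree this is known. A general curve carries $2(p^3-p)/3$ Frobenius-destabilized bundles with trivial determinant ([Mo], [O2]). So $\mathcal S$ has $p(p^2-1)/24$ components, and the bound in (4.5)(2) is attained.

We turn to odd degree. Let $p=7$ and $d=1$, and let $X=X'$ be the curve $Y^2=t^6-1$. Write $\iota$ for its involution, $K=\Omega_X$ for the pull-back of $\mathcal O_{\mathbb P^1}(1)$, and $P_\lambda$ for the ramification point over $\lambda\in\mathbb F_7^*$. We let $\iota$ act on $K$ as on a pull-back.

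**(5.1) A test for instability.** A line bundle $M$ of degree $n$ satisfies $M\otimes\iota^*M\simeq K^n$, equivariantly. It follows that a bundle $E$ of rank 2 and degree $2n+1$ is unstable exactly when $E\otimes\iota^*E\otimes K^{-n-1}$ has a non-zero invariant section.

Indeed, a subsheaf $M\subset E$ of degree $n+1$ gives such a section. Conversely, a section is a map $\iota^*E^*\otimes K^{n+1}\to E$ from a bundle of larger slope, which is impossible if $E$ is semi-stable.

**(5.2) A family of bundles.** Let $A\subset k^6$ be the four-dimensional space defined by $\sum a_\lambda=\sum\lambda a_\lambda=0$. Take $a\in A$ with no zero coordinate.

The $K$-valued quadratic form $\sum a_\lambda(t-\lambda)f_\lambda^2$ on $\bigoplus\mathcal O(P_\lambda)$ is non-degenerate. The section $\mathbf 1=(1,\dots,1)$ is isotropic and nowhere zero. Put $E_a=\mathbf 1^\perp/\mathbf 1$.

This quadratic bundle has rank 4 and determinant $K^2$, so its discriminant is trivial. Its quadric bundle is therefore a product of two $\mathbb P^1$-bundles, which come from vector bundles by Tsen's theorem. At each $P_\lambda$ the involution acts by a reflection, so it exchanges the two rulings.

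Thus $E_a\simeq V\otimes\iota^*V\otimes N$ equivariantly, for a linearized line bundle $N$. Comparing eigenvalues shows that $\iota$ acts trivially on the fibres of $N$ at the $P_\lambda$. So $N$ is a power of $K$ and can be absorbed into $V$. We obtain
$$E_a\simeq V_a\otimes\iota^*V_a,\qquad\deg V_a=1.$$

The invariant direct image of $E_a$ on $\mathbb P^1$ is the cohomology of $\mathcal O\to\mathcal O^6\to\mathcal O(1)$, a subsheaf of $\mathcal O^5$. By (5.1), $V_a$ is stable.

**(5.3) Recovering $a$.** Let $V$ be any stable bundle of degree 1. The invariant direct image of $V\otimes\iota^*V$ has rank 4 and degree $-1$, so by (5.1) it is $\mathcal O^3\oplus\mathcal O(-1)$. Its three-dimensional space of sections carries a quadratic form with values in $H^0(\mathcal O(1))$.

The discriminant of this form is a binary cubic, defined up to scalar. Where it is non-zero, it defines a morphism $\phi$ from an open subset of $\mathcal M$ to $\mathbb P^3$. This morphism is unchanged by twisting with $\operatorname{Pic}^0$.

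For $V=V_a$, the sections are the constant vectors $f$ with $\sum a_\lambda f_\lambda=\sum\lambda a_\lambda f_\lambda=0$, modulo $\mathbf 1$. Over a finite $t\notin\mathbb F_7^*$ they span the orthogonal complement in $E_a$ of the vector $(1/(t-\lambda))_\lambda$. This complement is degenerate exactly when the vector is isotropic. Hence
$$\phi(V_a)=(t^6-1)\sum\frac{a_\lambda}{t-\lambda}.$$
For general $a$ this follows by comparing roots, and for all $a$ as in (5.2) by continuity. The right side identifies $A$ linearly with the space of cubics. So we may write $\phi(V_a)=[a]$.

**(5.4) The Frobenius pull-back.** On polynomials in $Z$ of degree at most 5, define a linear form $I_a$ by
$$I_a(Z^{j-1})=\frac1j\sum a_\lambda\lambda^j\qquad(1\le j\le6).$$
By Vandermonde, $a\mapsto I_a$ identifies $A$ with the space of forms vanishing on $1$ and $Z^5$. For a polynomial $f$ of degree at most 7 we have $\sum a_\lambda f(\lambda)=I_a(f')$.

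**Lemma.** *If $I_a$ kills all multiples of some quadratic polynomial, then $F^*V_a$ is unstable.*

*Proof.* The invariant direct image of $F^*E_a\otimes K^{-4}$ is the cohomology of
$$\mathcal O(-4\infty)\longrightarrow\bigoplus_\lambda\mathcal O(3[\lambda]-4\infty)\longrightarrow\mathcal O(3\infty),$$
where the second map is $\sum a_\lambda(t-\lambda)^7f_\lambda$.

For $s\in k\smallsetminus\mathbb F_7^*$, consider the vector with entries
$$f_\lambda=\frac{(s-\lambda)^3}{(t-\lambda)^3(t-s)}.$$
Its polar part at $t=s$ is a multiple of $\mathbf 1$, so it is a regular section of the cokernel of the first map. Three distinct values of $s$ give independent sections, since a non-zero function with at most three simple poles cannot vanish to order 4 at infinity.

In characteristic 7, the derivative of $(t-Z)^4(s-Z)^3$ with respect to $Z$ is $-3(t-s)(t-Z)^3(s-Z)^2$. So the second map sends our section to
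$$-3\,I_a\big((t-Z)^3(s-Z)^2\big).$$
The three polynomials $(s-Z)^2$ span all quadratics. Hence some non-zero combination of the three sections maps to zero. Now apply (5.1). ∎

**(5.5) Theorem.** *For the curve $Y^2=t^6-1$ in characteristic 7 and odd $d$, the locus $\mathcal S$ has exactly two irreducible components.*

*Proof.* Twisting by a line bundle reduces us to $d=1$. Let $\zeta\in k$ be a primitive fifth root of unity, and let $c\in k^*$. The form $I(f)=f(c)-f(\zeta c)$ kills $1$, $Z^5$ and all multiples of $(Z-c)(Z-\zeta c)$.

As $c$ varies, these forms trace out a twisted cubic $\Gamma_\zeta$ in $\mathbb P(A)$. It lies in no plane, so its general point $a$ has no zero coordinate. By (5.2) and (5.4), $V_a\in\mathcal S$.

On $\Gamma_\zeta$ we have
$$\frac{I(Z)\,I(Z^3)}{I(Z^2)^2}=\frac{\zeta+\zeta^{-1}+1}{\zeta+\zeta^{-1}+2},$$
so $\Gamma_\zeta\ne\Gamma_{\zeta^2}$. By (5.3), the closure of $\phi(\mathcal S)=\phi(\mathcal S_1(\xi))$ contains both curves. It has dimension at most 1, so $\mathcal S$ is reducible. By (4.5)(2), it has at most two components. ∎
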